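\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newenvironment{example}{\par\medskip\noindent\textbf{Example.}\ }{\par\medskip}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cant}{\mathcal{C}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\sgn}{\mathsf{sgn}}

\title{Multi-Environment MDPs with Infinitely Many Environments:\\ Undecidability of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

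\begin{abstract}
In a multiple-environment Markov decision process (MEMDP), the state is observed, while the transition function is an unknown but fixed element of a given set of environments. When this set is finite, the value that a controller can guarantee for a parity objective can be approximated to any precision, in contrast with POMDPs. We study the infinite sets of environments that come from uncertain numerical parameters, as in parametric and robust MDPs, and we show that approximation becomes undecidable. For every $\zeta\in(0,\frac12)$, no algorithm separates the instances whose reachability value is at least $1-\zeta$ from those whose value is at most $\zeta$. This holds when the environments form a polytope. It also holds when the transition probabilities are polynomials over a cube and all environments have the same support. We then locate the border for polytopes: if the support is fixed, parity values can be approximated for one polytope, but not for a union of two. As a consequence, some instances have value close to $0$ although every finite set of rational parameter values gives a value close to $1$. The main ingredient is a finite list of tests on the marginals of a distribution which, even when passed with a small constant error, forces most of the mass to lie exactly on a Cantor set.
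\end{abstract}

\section{Introduction}

Multiple-environment Markov decision processes (MEMDPs)~\cite{RS14} describe a controller that sees the state of a system but does not know its transition probabilities. These are given by an \emph{environment}, which is selected once from a known set and never changes. The controller may learn about the environment while playing, and must achieve its objective whichever environment was selected.

The appeal of the model is that it has hidden information and yet admits algorithms. The value of a partially observable MDP (POMDP) with a reachability objective cannot be approximated~\cite{CL89,MHC03}. For MEMDPs with parity objectives, both the value-1 problem and the approximation problem are decidable~\cite{CDRS25}. Bordais and Raskin~\cite{BR26} recently brought approximation down to exponential space, and to polynomial space for unary probabilities. They trace this good behavior to the fact that the hidden information is static, so that its entropy cannot increase in expectation.

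\paragraph{Finite and infinite sets of environments.}
All these results assume finitely many environments. But an uncertain probability usually ranges over a continuum. In \emph{parametric MDPs}~\cite{WJPK19}, the transition probabilities are polynomials in parameters that range over a region, typically a box. In \emph{robust MDPs}~\cite{WKR13}, they range over a convex set, typically a polytope. If the uncertainty is static and strategies may use the history, both models are MEMDPs with infinitely many environments.

There are good reasons to expect that the algorithms extend to this setting. The hidden information is still static. The set of environments is compact. If all environments have the same support, the probability of reaching a target under a given strategy is continuous in the environment, and a fine enough grid of environments looks like a faithful substitute. We show that this expectation is wrong, and that no other method works either.

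\medskip\noindent\textbf{Contributions.} We obtain the following results.
\begin{enumerate}
\item \textbf{The value cannot be approximated.} For every $\zeta\in(0,\frac12)$, it is undecidable whether a reachability value is at least $1-\zeta$ or at most $\zeta$, given that one of the two holds. This is so for polytopes of environments, and for polynomial families over a cube in which all environments have the same support (Theorem~\ref{thm:main}). A fixed hidden vector of reals is thus enough to recover the inapproximability of POMDPs.

\item \textbf{The border for polytopes.} The parity value can be approximated when the environments form one polytope and share their support (Theorem~\ref{thm:convex}). Neither assumption can be dropped. Approximation is undecidable for one polytope with varying support, and for two polytopes with a common support (Theorem~\ref{thm:main}).

\item \textbf{Discretization fails.} Some instances have value at most $\zeta$, while every finite set of rational parameter values yields an MEMDP of value at least $1-\zeta$ (Corollary~\ref{cor:finite}). So the values of finer and finer grids need not converge to the value.

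\item \textbf{A robust test for exact structure.} A real parameter has infinitely many digits, but the transition probabilities are almost insensitive to the deep ones. Our main technical result is that finitely many constraints on the marginals of a distribution can nevertheless control \emph{all} the digits, with an error that does not accumulate with their depth (Lemma~\ref{lem:cantor} and Theorem~\ref{thm:tests}).
\end{enumerate}

\paragraph{Related work.}
MEMDPs with finitely many environments are studied against a worst-case environment in~\cite{RS14,VJJ23,SVJ24,CDRS25}, and against a randomly drawn one in~\cite{CCKNR20}. The two semantics are related in~\cite{BR26}, which is the closest work to ours. Extensions that keep the hidden part finite include posterior-deterministic POMDPs~\cite{FGKPV26} and multi-environment POMDPs~\cite{BCCHM26}.

For parametric MDPs, the complexity of robust \emph{memoryless} strategies is studied in~\cite{WJPK19}, and strategies that learn the parameters are computed in~\cite{ABCKS18} by discretizing a prior. For robust MDPs, dynamic programming applies when the uncertainty is resolved independently at each state~\cite{Iye05,NE05}. Without this rectangularity assumption, discounted problems are NP-hard~\cite{WKR13}, although their values can be approximated by truncating the horizon. To our knowledge, the decidability of approximation for history-dependent strategies and undiscounted objectives had not been settled in either model.

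Our proof uses several known ideas. We reduce from Berger's domino problem~\cite{Ber66}. Coding words by points of a Cantor set is common in undecidability proofs for dynamical systems~\cite{Moo91}, and constraints between positions $n$, $2n$ and $3n$ are those of multiplicative subshifts~\cite{KPS12}. The gadget of Lemma~\ref{lem:two} is a long code of constant size~\cite{BGS98}, and the masks of Lemma~\ref{lem:tiling} are additive secret shares~\cite{GMW87}. The positive result uses end components~\cite{dA97} and realization plans~\cite{vS96}.

\section{Definitions}

We write $\Dist(Q)$ for the set of probability distributions over a finite set $Q$, and $\|\cdot\|$ for the supremum norm.

\paragraph{MDPs and strategies.}
Let $Q$ and $A$ be finite sets of states and actions. A \emph{transition function} is a map $\delta\colon Q\times A\to\Dist(Q)$, which we view as a point of $\R^{Q\times A\times Q}$. Its \emph{support} is the set of its positive coordinates. A \emph{strategy} is a map $\sigma\colon Q\cdot(A\cdot Q)^*\to\Dist(A)$. Together with an initial state $q$, they induce the usual probability measure $\Prb^\sigma_q[\delta,\cdot]$ on infinite runs.

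\paragraph{Objectives.}
A \emph{parity} objective is given by a labeling $Q\to\N$, and contains the runs whose highest recurring label is even. \emph{Reachability} of a sink state $\top$ is a special case.

\paragraph{MEMDPs.}
An MEMDP is a tuple $\Gamma=(Q,A,E)$, where $E$ is a non-empty set of transition functions, called \emph{environments}. We consider two ways of describing an infinite set $E$.
\begin{itemize}
\item A \emph{polytope} is the convex hull of a finite list of rational transition functions.
\item A \emph{polynomial family} is a set $\{\delta_x\mid x\in[-1,1]^D\}$, where each coordinate of $\delta_x$ is a polynomial in $x$ with rational coefficients.
\end{itemize}
The set $E$ is \emph{support-preserving} if all its elements have the same support.

\paragraph{Values in MEMDPs.}
We use the universal semantics. The \emph{value} of an objective $W$ from $q$ is
\[
\val_q(\Gamma,W):=\sup_\sigma\ \inf_{\delta\in E}\ \Prb_q^\sigma[\delta,W].
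\]
In the \emph{gap problem}, we are also given rationals $\alpha$ and $\varepsilon>0$. We must answer YES if the value is at least $\alpha$, and NO if it is at most $\alpha-\varepsilon$. It is decidable exactly when the value can be approximated to any prescribed precision.

\begin{example}
Two decks contain red cards in proportions $x_1,x_2\in[\frac14,\frac34]$, with $|x_1-x_2|\ge\frac14$. The environments form two triangles. A fair coin selects a deck $i$, from which the player may draw with replacement as often as desired. The player then bets on a deck $j$, and wins with probability $\frac12+\frac12(x_j-x_{3-j})$.

By drawing many cards, the player can bet on deck $i$ with probability close to $\frac12(1+f(x_i))$, for any continuous $f$ with values in $[-1,1]$. This wins with probability close to $\frac12+\frac14(x_1-x_2)(f(x_1)-f(x_2))$, which is at least $\frac9{16}$ for $f(x)=4x-2$. Conversely, draw the environment uniformly among the four pairs in which one proportion is $\frac12$ and the other is $\frac14$ or $\frac34$. Learning that $x_i=\frac12$ is then useless, and no strategy does better than $\frac9{16}$.
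\end{example}

\section{Testing the distribution of the environment}
\label{sec:tests}

In the example, the adversary defeats learning by drawing the environment so that the same observation occurs in two situations that call for opposite bets. This section studies such constraints on distributions, without reference to MDPs.

\begin{definition}[Test system]
A \emph{test} on a cube $\Omega=[-1,1]^D$ consists of rational affine maps $\varphi_+,\varphi_-\colon\Omega\to\R^6$ and rational affine weights $w_+,w_-\colon\Omega\to[0,2]$. A Borel probability measure $\mu$ on $\Omega$ \emph{passes it with error} $\varepsilon$ if, for all Borel functions $f\colon\R^6\to[-1,1]$,
\[
\Exp_\mu\big[w_+\cdot f(\varphi_+)-w_-\cdot f(\varphi_-)\big]\le\varepsilon .
\]
A \emph{test system} is a finite list of tests on the same cube. A measure passes it with error $\varepsilon$ if it passes each of its tests with error $\varepsilon$.
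\end{definition}

When both weights are $1$, the test asks that $\varphi_+$ and $\varphi_-$ have nearly the same distribution, in total variation.

A \emph{tile set} is a finite non-empty set $T$ with two relations $R_2,R_3\subseteq T\times T$. It \emph{tiles the plane} if $\mathbb Z^2$ can be colored by $T$ with horizontal neighbors in $R_2$ and vertical neighbors in $R_3$. This property is undecidable~\cite{Ber66}. By compactness, it is equivalent to tiling $\N^2$, and to tiling every finite square.

\begin{theorem}[Proof~\ref{pf:tests}]
\label{thm:tests}
From a tile set $T$, one can compute a test system and a rational $\varepsilon\in(0,1)$ with the following properties. If $T$ tiles the plane, some measure passes the system with error $0$. Otherwise, no measure passes it with error $\varepsilon$.
\end{theorem}

The point is that $\varepsilon$ is known in advance, whereas the size of the smallest square that cannot be tiled has no computable bound. The proof has two steps. We force certain points to be exact codes of infinite words, and we then express tilings by linear equations between codes.

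\subsection{A test for a Cantor set}

A \emph{word} is a sequence $u=(u(n))_{n\ge1}$ over $\{\pm1\}$. A random word is \emph{uniform} if its digits are independent and unbiased. Given a small rational $\beta>0$, the \emph{code} of a word, or of any bounded sequence, is
\[
X(u):=\Big(\sum_{n\ge1}u(n)\beta^{n},\ \sum_{n\ge1}u(n)\beta^{2n},\ \sum_{n\ge1}u(n)\beta^{3n}\Big)\in\R^3 .
\]
Let $\Cant$ be the compact set of codes of words, and let $\rho(z)$ be the distance from $z$ to $\Cant$ for $\|\cdot\|$. For $b\in\{\pm1\}$, the affine map
\[
S_b(z_1,z_2,z_3):=\big(\beta(b+z_1),\ \beta^2(b+z_2),\ \beta^3(b+z_3)\big)
\]
prepends the digit $b$ to a code. It maps $\Cant$ into $\Cant$ and contracts distances by a factor $\beta$, so
\begin{equation}
\label{eq:contract}
\rho(S_b(z))\le\beta\cdot\rho(z)\qquad\text{for all }z\in\R^3 .
\end{equation}

Let $V:=\{\pm1\}^8$. Our tests involve variables $d\in[-1,1]$ and $y,y',p_1,\dots,p_8\in[-1,1]^3$. For $v\in V$, we put $z_v:=\sum_{i=1}^8v_ip_i$. There are two kinds of tests.
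\begin{description}
\item[(T1)] For $b\in\{\pm1\}$: \ $\varphi_+=(S_b(y),y')$, \ $w_+=1$, \ $\varphi_-=(y,y')$, \ $w_-=1+bd$.
\item[(T2)] For orthogonal $v,v'\in V$: \ $\varphi_+=(z_v,z_{v'})$, \ $\varphi_-=(y,y')$, \ $w_+=w_-=1$.
\end{description}
In the intended solution, $y$ and $y'$ are the codes of independent uniform words, and $d$ is the first digit of the first word.

\begin{example}
The tests (T1) express self-similarity, but alone they are easily fooled. Take two independent uniform words. In each of them, replace all digits by $0$ after a position drawn uniformly in $\{1,\dots,N\}$. The resulting codes are never in $\Cant$, yet they pass (T1) with error $2/N$. Observe that the two words go wrong at very different depths.
\end{example}

The last observation holds for every way of cheating in (T1), and the tests (T2) exploit it. Among the points $z_v$, the largest distance to $\Cant$ is always shared, up to a constant factor, by an orthogonal pair.

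\begin{lemma}[Proof~\ref{pf:two}]
\label{lem:two}
There are absolute constants $C\ge1$ and $\beta_0\in(0,\frac14]$ such that, for all $\beta\le\beta_0$ and all $p_1,\dots,p_8\in\R^3$, some orthogonal $v,v'\in V$ satisfy
\[
\min\big(\rho(z_v),\rho(z_{v'})\big)\ \ge\ \tfrac1C\cdot\max_{v''\in V}\rho(z_{v''}).
\]
\end{lemma}
\begin{proof}[Proof sketch]
A subset of $V$ without an orthogonal pair has density at most $\frac18$. A linear form that takes values in $\{\pm1\}$ on the rest of $V$ does so on all of $V$. Applying this digit by digit, the points $z_v$ that are close to $\Cant$ force all the others to be close as well.
\end{proof}

\begin{lemma}[Proof~\ref{pf:cantor}]
\label{lem:cantor}
Let $\beta\le\beta_0$ and $\beta<C^{-2}$.
\begin{enumerate}
\item Some measure, under which $y$ is the code of a uniform word, passes (T1) and (T2) with error $0$.
\item Every measure that passes (T1) and (T2) with error $\varepsilon$ satisfies $\Prb[y\notin\Cant]\le(2^{16}+1)\varepsilon$.
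\end{enumerate}
\end{lemma}
\begin{proof}[Proof sketch]
By~\eqref{eq:contract} and (T1), the distances $\rho(y)$ and $\rho(y')$ are rarely positive and within a factor $C$ of each other. By (T2), the same holds for every orthogonal pair $z_v,z_{v'}$. By Lemma~\ref{lem:two}, all the points $z_v$ are then in $\Cant$ with high probability.
\end{proof}

\subsection{From tilings to linear equations}

Lemma~\ref{lem:cantor} can certify any point that is distributed as the code of a uniform word. A tiling does not look uniform, so we spread it over several words that are individually uniform.

\begin{lemma}[Proof~\ref{pf:tiling}]
\label{lem:tiling}
From a tile set $T$ and a rational $\beta\le1/(2|T|+8)$, one can compute a finite system of homogeneous rational linear equations, in unknowns $x_1,\dots,x_M\in\R^3$, such that:
\begin{enumerate}
\item if $T$ tiles the plane, the system has a random solution in which each $x_j$ is the code of a uniform word;
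\item if the system has a solution in $\Cant^M$, then $T$ tiles the plane.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof sketch]
A tiling amounts to a coloring of the positive integers that satisfies $R_2$ between $n$ and $2n$, and $R_3$ between $n$ and $3n$. The second and third coordinates of the codes make the passage from $n$ to $2n$ and $3n$ linear. Multiplying the indicator word of each tile by a random mask makes it uniform, and the local constraints remain linear.
\end{proof}

Theorem~\ref{thm:tests} follows by adding tests that compare each $x_j$ with $y$.

\section{Undecidability of the gap problem}
\label{sec:undec}

We now turn a test system into an MEMDP. The controller is shown one side of a random test, through coins that it may toss at will, and it must bet on which side it was shown. The transition function depends on $\omega\in\Omega$ and on one more parameter $t$, which hides the side.

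\begin{proposition}[Proof~\ref{pf:game}]
\label{prop:game}
From a test system on $\Omega$ and a rational $\varepsilon\in(0,1)$, one can compute a rational $\gamma>0$ and an MEMDP with sinks $\top,\bot$ whose environments $\delta_{\omega,t}$, for $(\omega,t)\in\Omega\times[-1,1]$, form a support-preserving polynomial family of degree at most $4$. For $t=\pm1$, the map $\omega\mapsto\delta_{\omega,t}$ is affine. Moreover:
\begin{enumerate}
\item If some measure passes the system with error $0$, there is a distribution on $\Omega\times\{\pm1\}$ under which every strategy reaches $\top$ with average probability at most $\frac12$.
\item If no measure passes the system with error $\varepsilon$, some strategy always reaches $\{\top,\bot\}$ within a bounded number of steps, and reaches $\top$ with probability at least $\frac12+\gamma$ in every environment.
\end{enumerate}
\end{proposition}
\begin{proof}[Proof sketch]
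A measure that passes all tests makes the two sides indistinguishable. If no measure nearly passes them, the minimax theorem gives continuous betting functions that are profitable at every point of $\Omega$, and the controller evaluates them by sampling. For $t$ close to $\pm1$, additional coins let it undo the interpolation between the two sides. For the other values of $t$, it receives a bonus.
\end{proof}

\begin{theorem}[Proof~\ref{pf:main}]
\label{thm:main}
Let $\zeta\in(0,\frac12)$ be rational. For reachability objectives, no algorithm separates the MEMDPs of value at least $1-\zeta$ from those of value at most $\zeta$, in either of the following classes:
\begin{enumerate}
\item the environments form a support-preserving polynomial family of degree at most $4$;
\item the environments form a polytope.
\end{enumerate}
In addition, the gap problem for reachability is undecidable when:
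\begin{enumerate}
\item[3.] the environments form a support-preserving union of two polytopes.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof sketch]
Item 3 follows from Theorem~\ref{thm:tests} and Proposition~\ref{prop:game}, with $t$ restricted to $\pm1$. For item 1, we repeat the game with independent parameters to widen the gap. For item 2, we take a convex hull, and we let the controller win in every environment that mixes two of the original polytopes.
\end{proof}

With finitely many environments, the universal value is the infimum of the average values over all priors~\cite{BR26}. Here, priors with finite support on rational parameters can miss the value almost entirely.

\begin{corollary}[Proof~\ref{pf:finite}]
\label{cor:finite}
For every rational $\zeta\in(0,\frac12)$, there is an MEMDP, given by a support-preserving polynomial family, whose reachability value is at most $\zeta$, and whose restriction to any non-empty finite set of rational parameter vectors has value at least $1-\zeta$.
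\end{corollary}

\section{Support-preserving polytopes}
\label{sec:convex}

Items 2 and 3 of Theorem~\ref{thm:main} leave one case, and it is decidable.

\begin{theorem}[Proof~\ref{pf:convex}]
\label{thm:convex}
The gap problem is decidable for parity objectives in MEMDPs whose environments form a support-preserving polytope.
\end{theorem}
\begin{proof}[Proof sketch]
With high probability, a run takes boundedly many steps outside end components. Inside an end component, a strategy can only learn some coordinates of the environment. By convexity, it may behave as if the environment had been moved slightly towards a random point of the polytope. This costs little, and it makes the decisions Lipschitz in the learned coordinates. A computable number of samples is then enough, and the value is close to a finite-horizon value.
\end{proof}

We give no complexity bound for this case, and we do not address the average value under a fixed continuous prior. In Theorem~\ref{thm:main}, the number of parameters grows with the tile set. Whether approximation is decidable for polynomial families with one or two parameters is left open.

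\begin{thebibliography}{99}\small
\bibitem{ABCKS18} S. Arming, E. Bartocci, K. Chatterjee, J.-P. Katoen, A. Sokolova. Parameter-independent strategies for pMDPs via POMDPs. \emph{QEST}, 2018.
\bibitem{BGS98} M. Bellare, O. Goldreich, M. Sudan. Free bits, PCPs, and nonapproximability: towards tight results. \emph{SIAM J. Comput.}, 27, 1998.
\bibitem{Ber66} R. Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.}, 66, 1966.
\bibitem{BR26} B. Bordais, J.-F. Raskin. Multi-environment MDPs with prior and universal semantics. arXiv:2602.10938, 2026.
\bibitem{BCCHM26} L. Brice, F. Cano, K. Chatterjee, T. A. Henzinger, S. Muroya. Multi-environment POMDPs with finite-horizon objectives. arXiv:2605.07537, 2026.
\bibitem{CCKNR20} K. Chatterjee, M. Chmel\'ik, D. Karkhanis, P. Novotn\'y, A. Royer. Multiple-environment Markov decision processes: efficient analysis and applications. \emph{ICAPS}, 2020.
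\bibitem{CDRS25} K. Chatterjee, L. Doyen, J.-F. Raskin, O. Sankur. The value problem for multiple-environment MDPs with parity objective. \emph{ICALP}, 2025.
\bibitem{CL89} A. Condon, R. J. Lipton. On the complexity of space bounded interactive proofs. \emph{FOCS}, 1989.
\bibitem{dA97} L. de Alfaro. \emph{Formal Verification of Probabilistic Systems}. PhD thesis, Stanford University, 1997.
\bibitem{FGKPV26} N. Fijalkow, A. Ghosh, R. Kniazev, G. A. P\'erez, P. Vandenhove. Approximating the reachability value of posterior-deterministic POMDPs. arXiv:2602.07473, 2026.
\bibitem{GMW87} O. Goldreich, S. Micali, A. Wigderson. How to play any mental game. \emph{STOC}, 1987.
\bibitem{Hoe63} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.
\bibitem{Iye05} G. N. Iyengar. Robust dynamic programming. \emph{Math. Oper. Res.}, 30, 2005.
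\bibitem{KPS12} R. Kenyon, Y. Peres, B. Solomyak. Hausdorff dimension for fractals invariant under multiplicative integers. \emph{Ergodic Theory Dynam. Systems}, 32, 2012.
\bibitem{MHC03} O. Madani, S. Hanks, A. Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. \emph{Artif. Intell.}, 147, 2003.
\bibitem{Moo91} C. Moore. Generalized shifts: unpredictability and undecidability in dynamical systems. \emph{Nonlinearity}, 4, 1991.
\bibitem{NE05} A. Nilim, L. El Ghaoui. Robust control of Markov decision processes with uncertain transition matrices. \emph{Oper. Res.}, 53, 2005.
\bibitem{RS14} J.-F. Raskin, O. Sankur. Multiple-environment Markov decision processes. \emph{FSTTCS}, 2014.
\bibitem{Sio58} M. Sion. On general minimax theorems. \emph{Pacific J. Math.}, 8, 1958.
\bibitem{SVJ24} M. Suilen, M. van der Vegt, S. Junges. A PSPACE algorithm for almost-sure Rabin objectives in multi-environment MDPs. \emph{CONCUR}, 2024.
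\bibitem{Tar51} A. Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.
\bibitem{VJJ23} M. van der Vegt, N. Jansen, S. Junges. Robust almost-sure reachability in multi-environment MDPs. \emph{TACAS}, 2023.
\bibitem{vS96} B. von Stengel. Efficient computation of behavior strategies. \emph{Games Econom. Behav.}, 14, 1996.
\bibitem{WKR13} W. Wiesemann, D. Kuhn, B. Rustem. Robust Markov decision processes. \emph{Math. Oper. Res.}, 38, 2013.
\bibitem{WJPK19} T. Winkler, S. Junges, G. A. P\'erez, J.-P. Katoen. On the complexity of reachability in parametric Markov decision processes. \emph{CONCUR}, 2019.
\end{thebibliography}

\appendix

\section{Complements on Section~\ref{sec:tests}}

\subsection{Proof of Lemma~\ref{lem:two}}
\label{pf:two}
\begin{proof}
Call $G\subseteq V$ \emph{large} if $|G|\ge\frac78|V|$, and let $e_1,\dots,e_8$ be the standard basis of $\R^8$. We start with three facts.

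\emph{(a) If $V\setminus G$ contains no orthogonal pair, then $G$ is large.} Fix a Hadamard matrix of order $8$. For $v\in V$, multiply each of its rows coordinatewise by $v$. This gives eight pairwise orthogonal elements of $V$, of which at most one lies outside $G$. If $v$ is uniform in $V$, so is each of the eight. Hence $V\setminus G$ has density at most $\frac18$.

For the next two facts, recall that a non-zero multilinear polynomial of degree at most $k$ is non-zero on at least a fraction $2^{-k}$ of $V$.

\emph{(b) A large set spans $\R^8$.} Indeed, a non-zero linear form vanishes on at most half of $V$.

\emph{(c) If $G$ is large, $a\in\R^8$, and $\langle a,v\rangle\in\{\pm1\}$ for all $v\in G$, then $a=\pm e_i$ for some $i$.} On $V$ we have
\[
\langle a,v\rangle^2-1=\sum_ia_i^2-1+2\sum_{i<j}a_ia_jv_iv_j .
\]
This polynomial vanishes on $G$, so all its coefficients are zero.

\medskip
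We now fix the constants. By (b), there is $\Lambda\ge1$ such that, for every large $G$, every $v\in V$ is a linear combination of elements of $G$ whose coefficients have absolute sum at most $\Lambda$. Let $L_G\subseteq\R^G$ be the space of restrictions to $G$ of linear forms. There is $\kappa\in(0,1]$ such that, for every large $G$, every vector of $\{\pm1\}^G\setminus L_G$ is at distance at least $\kappa$ from $L_G$. Both constants exist because there are finitely many cases, and we take them rational. Put $\beta_0:=\kappa/4$ and $C:=10\Lambda/\kappa$.

Let $m:=\max_v\rho(z_v)$. If $m=0$, any orthogonal pair will do. Otherwise, put $\eta:=m/C$ and $G:=\{v\mid\rho(z_v)<\eta\}$. Assume towards a contradiction that $V\setminus G$ contains no orthogonal pair. By (a), $G$ is large.

For $v\in G$, choose a word $u_v$ with $\|z_v-X(u_v)\|\le\eta$. Let $U_n:=(u_v(n))_{v\in G}\in\{\pm1\}^G$, and let $n_0$ be the least $n$ such that $U_n\notin L_G$. If there is none, put $n_0:=\infty$ and $\beta^{n_0}:=0$. The first coordinates of the points $z_v$, for $v\in G$, form a vector of $L_G$. So $\sum_n\beta^nU_n$ is within $\eta$ of $L_G$. Its terms with $n<n_0$ belong to $L_G$, and therefore
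\[
\eta\ \ge\ \beta^{n_0}\Big(\kappa-\frac{\beta}{1-\beta}\Big)\ \ge\ \frac\kappa2\,\beta^{n_0}.
\]

By (c), for each $n<n_0$ there is $a_n\in\{\pm e_1,\dots,\pm e_8\}$ with $u_v(n)=\langle a_n,v\rangle$ for all $v\in G$. Put $a_n:=e_1$ for $n\ge n_0$. For \emph{every} $v\in V$, the formula $\tilde u_v(n):=\langle a_n,v\rangle$ defines a word. For $v\in G$, this word agrees with $u_v$ before position $n_0$, so
\[
\|z_v-X(\tilde u_v)\|\ \le\ \eta+\frac{2\beta^{n_0}}{1-\beta}\ \le\ \eta+\frac{8\eta}\kappa\ \le\ \frac{9\eta}\kappa .
\]
The map $v\mapsto z_v-X(\tilde u_v)$ is the restriction to $V$ of a linear map. By the choice of $\Lambda$, it is bounded by $9\Lambda\eta/\kappa<m$ on all of $V$. Thus $\rho(z_v)<m$ for all $v\in V$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cantor}}
\label{pf:cantor}
\begin{proof}
1. Let $u,u'$ be independent uniform words, and put $y:=X(u)$, $y':=X(u')$ and $d:=u(1)$. The weight $1+bd$ equals $2$ if $u(1)=b$, and $0$ otherwise. Hence
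\[
\Exp[(1+bd)f(y,y')]=\Exp[f(y,y')\mid u(1)=b]=\Exp[f(S_b(y),y')],
\]
and (T1) is passed with error $0$.

Next, draw $a_1,a_2,\dots$ independently and uniformly in $\{\pm e_1,\dots,\pm e_8\}$. Let $p_i$ be the code of the sequence of their $i$-th coordinates. Then $z_v$ is the code of the word $n\mapsto\langle a_n,v\rangle$. Orthogonal vectors $v,v'$ agree on exactly four coordinates, so the pair $(\langle a_n,v\rangle,\langle a_n,v'\rangle)$ is uniform in $\{\pm1\}^2$. Thus $(z_v,z_{v'})$ has the same distribution as $(y,y')$, and (T2) is passed with error $0$. All these codes lie in $[-1,1]^3$.

\medskip
2. Call a pair $(z,z')$ \emph{balanced} if $0<\rho(z')/C\le\rho(z)\le C\rho(z')$, and let
\[
U:=\{(z,z')\mid\rho(z)<\rho(z')/C\}.
\]
No pair in $U$ is balanced. If $(y,y')$ is balanced or belongs to $U$, then $\rho(y')>0$ and $\rho(y)\le C\rho(y')$. In that case,~\eqref{eq:contract} and $\beta<C^{-2}$ give $(S_b(y),y')\in U$ for both values of $b$.

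Apply the two tests (T1) to the indicator function of $U$, and take their average. Since the two weights $1\pm d$ average to $1$, we get
\[
\Prb[(y,y')\text{ is balanced}]+\Prb[(y,y')\in U]\ \le\ \frac12\sum_b\Prb[(S_b(y),y')\in U]\ \le\ \Prb[(y,y')\in U]+\varepsilon .
\]
So $(y,y')$ is balanced with probability at most $\varepsilon$. By (T2), for orthogonal $v,v'$, the pair $(z_v,z_{v'})$ is balanced with probability at most $2\varepsilon$.

If some $z_v$ lies outside $\Cant$, the orthogonal pair given by Lemma~\ref{lem:two} is balanced. There are $256\cdot70<2^{15}$ ordered orthogonal pairs, so this happens with probability at most $2^{16}\varepsilon$. One more use of (T2) gives $\Prb[y\notin\Cant]\le\Prb[z_v\notin\Cant]+\varepsilon\le(2^{16}+1)\varepsilon$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tiling}}
\label{pf:tiling}
\begin{proof}
Call a map $\col\colon\{1,2,\dots\}\to T$ \emph{valid} if $(\col(n),\col(kn))\in R_k$ for all $n$ and all $k\in\{2,3\}$. Each positive integer is uniquely of the form $2^i3^jn'$ with $n'$ coprime to $6$. Hence a valid map exists if and only if $T$ tiles $\N^2$, that is, if and only if $T$ tiles the plane.

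\paragraph{The system.}
The unknowns, each ranging over $\R^3$, are:
\begin{itemize}
\item $r$, $s$, and $u_\tau$ for $\tau\in T$;
\item $w^{k,j}$ for $w\in\{r\}\cup\{u_\tau\mid\tau\in T\}$, $k\in\{2,3\}$ and $1\le j\le k$; we also write $w^{1,1}$ for $w$;
\item $g_{k,\tau}$ and $m_{k,\tau}$ for $k\in\{1,2,3\}$ and $\tau\in T$;
\item $\ell_{k,\tau,\tau'}$ for $k\in\{2,3\}$ and $(\tau,\tau')\notin R_k$.
\end{itemize}
We write $[x]_k$ for the $k$-th coordinate of $x$. For all indices for which the unknowns exist, the equations are:
\begin{align}
[w]_1-\textstyle\sum_{j=1}^k\beta^{j-k}\,[w^{k,j}]_k&=0,\label{eq:dec}\\
[\,u_\tau^{k,k}+r^{k,k}+s-g_{k,\tau}-2m_{k,\tau}\,]_1&=0,\label{eq:mask}\\
\big[\,\textstyle\sum_{\tau}g_{1,\tau}+(|T|-2)\,s\,\big]_1&=0,\label{eq:one}\\
[\,g_{1,\tau}+g_{k,\tau'}+\ell_{k,\tau,\tau'}+s\,]_1&=0.\label{eq:forb}
\end{align}

Suppose that all unknowns are codes of words, and denote each word by the name of its unknown. Each equation then reads $\sum_na_n\beta^n=0$, with integers $|a_n|\le2|T|+6$. Since $(2|T|+6)\beta/(1-\beta)<1$, a first non-zero term would outweigh all later ones. So the equation holds if and only if all $a_n$ are zero. Consequently, \eqref{eq:dec} is equivalent to
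\[
w^{k,j}(n)=w(k(n-1)+j)\qquad\text{for all }n\text{ and }j,
\]
which gives in particular $w^{k,k}(n)=w(kn)$. Equations \eqref{eq:mask}--\eqref{eq:forb} are equivalent to the same identities between the digits at each position.

\paragraph{Proof of item 2.}
Take a solution in $\Cant^M$. If $a,b,c,g,m\in\{\pm1\}$ and $a+b+c-g=2m$, then an odd number of $a,b,c,-g$ equal $-1$, so $g=abc$. Put $\chi_\tau(n):=u_\tau(n)\,r(n)$. By~\eqref{eq:mask},
\[
g_{k,\tau}(n)=s(n)\,\chi_\tau(kn).
\]
Multiplying~\eqref{eq:one} by $s(n)$ gives $\sum_\tau\chi_\tau(n)=2-|T|$. So exactly one $\tau$ has $\chi_\tau(n)=1$, and we call it $\col(n)$. If $\col(n)=\tau$ and $\col(kn)=\tau'$ with $(\tau,\tau')\notin R_k$, then~\eqref{eq:forb} gives $\ell_{k,\tau,\tau'}(n)=-3s(n)$, which is impossible. Hence $\col$ is valid.

\paragraph{Proof of item 1.}
Fix a valid map $\col$. Let $\chi_\tau(n)$ be $1$ if $\col(n)=\tau$, and $-1$ otherwise. Let $r$ and $s$ be independent uniform words, and put
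\begin{align*}
u_\tau(n)&:=r(n)\,\chi_\tau(n), & w^{k,j}(n)&:=w(k(n-1)+j),\\
g_{k,\tau}(n)&:=s(n)\,\chi_\tau(kn), & \ell_{k,\tau,\tau'}(n)&:=-s(n)\big(1+\chi_\tau(n)+\chi_{\tau'}(kn)\big).
\end{align*}
Let $m_{k,\tau}(n)$ be $r(kn)$ if $\chi_\tau(kn)=1$, and $s(n)$ otherwise. The digits of $\ell_{k,\tau,\tau'}$ are in $\{\pm1\}$ because $\col$ is valid. All the equations hold by construction. Within each word, the digits are distinct digits of $r$ or $s$, multiplied by deterministic signs. So each word is uniform.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tests}}
\label{pf:tests}
\begin{proof}
Choose a positive rational $\beta$ below $\beta_0$, $C^{-2}$ and $1/(2|T|+8)$, and compute the system of Lemma~\ref{lem:tiling}. Its solutions form a rational subspace of $\R^{3M}$. Choose a rational basis of this subspace, scaled so that every solution of norm at most $1$ has coefficients in $[-1,1]$.

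The coordinates of the cube $\Omega$ are these coefficients, together with $d,y,y',p_1,\dots,p_8$. Thus $x_1,\dots,x_M$ are linear functions on $\Omega$ that satisfy the system at every point. The tests are (T1), (T2), and:
\begin{description}
\item[(T3)] For $1\le j\le M$: \ $\varphi_+=(x_j,0)$, \ $\varphi_-=(y,0)$, \ $w_+=w_-=1$.
\end{description}
Put $\varepsilon:=2^{-18}/M$.

If $T$ tiles the plane, the product of the measures given by item 1 of Lemmas~\ref{lem:cantor} and~\ref{lem:tiling} passes all tests with error $0$.

Conversely, assume that a measure passes all tests with error $\varepsilon$. By Lemma~\ref{lem:cantor} and (T3), each $x_j$ lies outside $\Cant$ with probability at most $2^{17}\varepsilon$. So $(x_1,\dots,x_M)\in\Cant^M$ with probability at least $\frac12$. By Lemma~\ref{lem:tiling}, $T$ tiles the plane.
\end{proof}

\section{Complements on Section~\ref{sec:undec}}

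\subsection{Proof of Proposition~\ref{prop:game}}
\label{pf:game}
\begin{proof}
Let the tests be $(\varphi^i_\pm,w^i_\pm)$ for $1\le i\le I$. Multiplying all maps $\varphi^i_\pm$ by a small positive rational does not change which measures pass. So we assume that they take values in $[-1,1]^6$.

\paragraph{The MEMDP.}
For $\omega\in\Omega$ and $\theta\in[-1,1]$, we define the following quantities, omitting the argument $\omega$:
\begin{align*}
\Delta^i&:=\tfrac12(\varphi^i_+-\varphi^i_-),\\
o^i(\theta)&:=\Big(\tfrac12(\varphi^i_++\varphi^i_-)+\theta\Delta^i,\ \ \theta(1-\theta^2)\Delta^i,\ \ \theta^2\Big)\in[-1,1]^{13},\\
g^i(\theta)&:=\tfrac{1+\theta}2\,w^i_+-\tfrac{1-\theta}2\,w^i_-\in[-2,2].
\end{align*}
From the initial state, every action leads to a uniformly random state $(i,c)\in\{1,\dots,I\}\times\{\pm1\}$. In the environment $\delta_{\omega,t}$, the actions at $(i,c)$ have the following effect, where $\theta:=ct$.
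\begin{itemize}
\item For $1\le j\le13$, the action \emph{sample $j$} leads to a state $(i,c,+)$ or $(i,c,-)$, with respective probabilities $\frac12\pm\frac14o^i_j(\theta)$. From these two states, every action returns to $(i,c)$.
\item For $a\in\{\pm1\}$, the action \emph{bet $a$} leads to $\top$ with probability $\frac12+\frac1{24}J$, and to $\bot$ otherwise, where
\[
J:=a\cdot g^i(\theta)+4(1-\theta^2).
\]
\end{itemize}
Since $|J|\le6$, all the probabilities that depend on $(\omega,t)$ lie in $[\frac14,\frac34]$. The family is therefore support-preserving. Its degree is at most $4$. Moreover,
\begin{equation}
\label{eq:ends}
o^i(\pm1)=(\varphi^i_\pm,0,1)\qquad\text{and}\qquad g^i(\pm1)=\pm w^i_\pm ,
\end{equation}
so the family is affine in $\omega$ for $t=\pm1$. We put $\gamma:=\varepsilon/(200I)$.

\paragraph{Proof of item 1.}
Let $\mu$ pass all tests with error $0$. Draw $\omega$ from $\mu$, and independently draw $t$ uniformly in $\{\pm1\}$. Fix a strategy and a state $(i,c)$. Then $\theta$ is uniform in $\{\pm1\}$ and independent of $\omega$.

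Until a bet is placed, the run depends on the environment only through $o^i(\theta)$. By~\eqref{eq:ends}, the probability of eventually betting $a$ is thus $h_a(\varphi^i_\theta)$, for a Borel function $h_a$ that does not depend on $\theta$. We have $h_1+h_{-1}\le1$. With $f:=h_1-h_{-1}$, the average probability of reaching $\top$ from $(i,c)$ is at most
\[
\frac12+\frac1{48}\,\Exp_\mu\big[w^i_+f(\varphi^i_+)-w^i_-f(\varphi^i_-)\big]\ \le\ \frac12 .
\]

\paragraph{Proof of item 2.}
For a tuple $\mathbf f=(f_1,\dots,f_I)$ of continuous functions $\R^6\to[-1,1]$, put
\[
\Phi_{\mathbf f}:=\sum_{i=1}^I\big(w^i_+f_i(\varphi^i_+)-w^i_-f_i(\varphi^i_-)\big).
\]
The total variation norm of a finite signed measure is the same whether it is computed with Borel or with continuous functions. So the assumption gives $\sup_{\mathbf f}\Exp_\mu[\Phi_{\mathbf f}]\ge\varepsilon$ for every $\mu$.

The probability measures on $\Omega$ form a weakly compact convex set, the tuples $\mathbf f$ form a convex set, and $\Exp_\mu[\Phi_{\mathbf f}]$ is continuous and affine in each argument. By Sion's minimax theorem~\cite{Sio58}, we may exchange $\inf_\mu$ and $\sup_{\mathbf f}$. Hence there is $\mathbf f$ such that $\Phi_{\mathbf f}(\omega)\ge\varepsilon/2$ for all $\omega\in\Omega$.

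Define continuous functions $F_i\colon\R^6\times\R^6\times\R\to[-1,1]$ by
\[
F_i(\xi,\xi',\tau):=f_i\Big(\xi+\frac{\xi'}{\bar\tau(1+\bar\tau)}\Big),\qquad\text{where }\bar\tau:=\sqrt{\max(\tau,1/4)} .
\]
Suppose that $|\theta|\ge\frac12$, and let $b:=\sgn(\theta)$. We have $\theta+\frac{\theta(1-\theta^2)}{|\theta|(1+|\theta|)}=b$, and hence
\[
F_i(o^i(\theta))=f_i(\varphi^i_b).
\]
We also have $|g^i(\theta)-b\,w^i_b|\le2(1-|\theta|)\le2(1-\theta^2)$.

Consider first an ideal controller that, at $(i,c)$, places a random bet $a$ with mean $F_i(o^i(\theta))$.
\begin{itemize}
\item If $|t|\ge\frac12$, the mean of $J$ at $(i,c)$ is at least $b\,w^i_b\,f_i(\varphi^i_b)$. For each $i$, the two values of $c$ give the two values of $b$. So the overall mean of $J$ is at least $\Phi_{\mathbf f}(\omega)/(2I)\ge\varepsilon/(4I)$.
\item If $|t|<\frac12$, then $J\ge-2+3=1$, whatever the bet.
\end{itemize}
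In every environment, the ideal controller thus reaches $\top$ with probability at least $\frac12+\varepsilon/(96I)$.

The actual strategy plays each sampling action $N$ times and forms the empirical estimate $\hat o\in[-2,2]^{13}$ of $o^i(\theta)$. It then bets with mean $F_i(\hat o)$. Each coordinate of $\hat o$ is unbiased and has variance at most $4/N$, and $F_i$ is uniformly continuous on $[-2,2]^{13}$. So $\Exp[F_i(\hat o)]$ tends to $F_i(o^i(\theta))$ as $N\to\infty$, uniformly in $(\omega,t)$. For $N$ large enough, the strategy reaches $\top$ with probability at least $\frac12+\gamma$ in every environment.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{pf:main}
\begin{proof}
Given a tile set $T$, apply Theorem~\ref{thm:tests} and then Proposition~\ref{prop:game}. Let $\Gamma$ and $\gamma$ be the result. In each of the three reductions below, the value is high exactly when $T$ does not tile the plane.

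\paragraph{Item 3.}
Restrict $\Gamma$ to $t\in\{\pm1\}$. The environments form two affine images of a cube, that is, two polytopes, whose vertices can be computed. They have a common support. The value is at most $\frac12$ if $T$ tiles the plane, and at least $\frac12+\gamma$ otherwise.

\paragraph{Item 1.}
Compute $k$ such that $\exp(-k\gamma^2/2)\le\zeta$. Let $\Gamma_k$ consist of $k$ copies of $\Gamma$, played one after the other, where copy $j$ has its own parameters $(\omega_j,t_j)$. The state counts the copies that have been won. After the last copy, the run moves to $\top$ if this count is at least $(\frac12+\frac\gamma2)k$, and to $\bot$ otherwise. The environments again form a support-preserving polynomial family of degree at most $4$.

Suppose that $T$ does not tile the plane. Use the strategy of Proposition~\ref{prop:game} afresh in each copy. In any fixed environment, the copies are won independently, each with probability at least $\frac12+\gamma$. By Hoeffding's inequality~\cite{Hoe63}, $\top$ is reached with probability at least $1-\zeta$.

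Suppose that $T$ tiles the plane. Draw the pairs $(\omega_j,t_j)$ independently from the distribution of Proposition~\ref{prop:game}, and fix any strategy. The run up to the start of copy $j$ is independent of $(\omega_j,t_j)$. Conditionally on this run, copy $j$ is therefore won with probability at most $\frac12$. A copy that is never started is not won. So the number of copies won is stochastically dominated by a binomial variable with parameters $k$ and $\frac12$. By Hoeffding's inequality, $\top$ is reached with average probability at most $\zeta$. Hence the value is at most $\zeta$, even when all $t_j$ are restricted to $\pm1$.

\paragraph{Item 2.}
Restricting all $t_j$ to $\pm1$ in $\Gamma_k$ gives polytopes $P_1,\dots,P_L$ with a common support, where $L=2^k$. We add states $\bot_1,\dots,\bot_L$, and $\bot$ is no longer a sink. In the environments of $P_l$, whatever the action, $\bot$ leads to $\bot_l$, the state $\bot_l$ loops, and $\bot_j$ leads to $\top$ for $j\ne l$. In these environments, $\top$ is still unreachable from $\bot$. Let $E$ be the convex hull of the modified polytopes.

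If $T$ tiles the plane, the value is at most $\zeta$, because $E$ contains all the $P_l$.

Otherwise, use the strategy of item 1, which always reaches $\{\top,\bot\}$ within a bounded number of steps. An element of $E$ has the form $\sum_l\lambda_l\delta_l$, with $\delta_l\in P_l$ and $\lambda$ a distribution. If $\lambda$ is Dirac, the strategy wins with probability at least $1-\zeta$, as before. If not, each state $\bot_j$ moves to $\top$ with probability $1-\lambda_j>0$ at every step, and the strategy wins almost surely. So the value is at least $1-\zeta$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:finite}}
\label{pf:finite}
\begin{proof}
Assume that there is no such MEMDP. Given a tile set $T$, build $\Gamma_k$ as above, and run two searches in parallel. The first looks for a finite square that $T$ cannot tile. The second looks for a finite set of rational parameter vectors whose MEMDP has value below $1-\zeta$. It does so by approximating the values of all these finite MEMDPs with increasing precision~\cite{CDRS25,BR26}.

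If $T$ does not tile the plane, the first search succeeds. The second does not, since $\Gamma_k$ has value at least $1-\zeta$ and removing environments cannot decrease the value. If $T$ tiles the plane, the first search never succeeds. The value of $\Gamma_k$ is then at most $\zeta$, so the second search succeeds by our assumption. This decides whether $T$ tiles the plane, a contradiction.
\end{proof}

\section{Complements on Section~\ref{sec:convex}}

\subsection{Proof of Theorem~\ref{thm:convex}}
\label{pf:convex}
\begin{proof}
Let $E$ be the convex hull of $\delta_1,\dots,\delta_m$, and let $p$ be the least positive probability in these functions. It also bounds from below the positive probabilities of every element of $E$. Let $q_0$ be the initial state, let $n:=|Q|$, and let $\varepsilon\in(0,1)$ be rational. We write $\val$ for the value to be approximated.

\paragraph{Reduction to reachability.}
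An \emph{end component} is a non-empty, strongly connected set of state-action pairs that is closed under transitions of positive probability. This notion depends only on the support, so it is common to all environments. Under any strategy, the pairs visited infinitely often almost surely form an end component~\cite{dA97}.

Call a state \emph{good} if it belongs to an end component whose highest label is even. A winning run almost surely visits a good state. From a good state, playing uniformly at random within such an end component wins almost surely in every environment. So we may merge all good states into a sink $\top$, and the objective becomes reaching $\top$. The environments still form a support-preserving polytope.

A state-action pair is \emph{inner} if it belongs to an end component, and \emph{outer} otherwise. The \emph{class} of a state $q$ is the set of states of its maximal end component, or $\{q\}$ if there is none. Inner steps do not change the class.

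\paragraph{Runs have few outer steps.}
Let $Z_0$ be the set of classes without outer pairs. Let $Z_{j+1}$ be the set of classes all of whose outer pairs can lead to a class in $Z_j$. This sequence increases and is constant from $Z_n$ on. If some classes were missing from $Z_n$, each of them would have an outer pair whose successors all lie in missing classes. These pairs and the inner pairs of the missing classes would then contain an end component with an outer pair, which is impossible.

So $Z_n$ contains all classes. From any state and under any strategy, with probability at least $p^n$, at most $n$ further outer steps occur. Hence we can compute $H$ such that, for all strategies and environments, more than $H$ outer steps occur with probability at most $\varepsilon$.

\paragraph{Plans.}
The \emph{trace} of a finite run from $q_0$ is the sequence of its outer transitions $(q,a,q')$. We consider the finitely many traces of length at most $H$. A trace $h$ determines the classes that have been visited, and in particular the current one. We use the following notation.
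\begin{itemize}
\item $\lambda_h(\delta)>0$ is the product of the probabilities under $\delta$ of the transitions of $h$.
\item $\delta|_h$ is the restriction of $\delta$ to the inner pairs of the visited classes.
\item The \emph{choices} after $h$ are the outer pairs of the current class, and a symbol $\mathsf{stop}$.
\end{itemize}

A \emph{plan} $\pi$ assigns to each trace $h$ of length less than $H$, and to each choice $c$ after $h$, a Borel function $\pi(h,c;\cdot)\colon E\to[0,1]$ that depends on $\delta$ only through $\delta|_h$. It must satisfy
\[
\sum_c\pi(h,c;\delta)=\pi(h;\delta),
\]
where $\pi(h;\delta):=1$ for the empty trace, and $\pi(h\cdot(q,a,q');\delta):=\pi(h,(q,a);\delta)$. The \emph{payoff} of $\pi$ is
\[
G(\pi,\delta):=\sum_{h\text{ with current class }\{\top\}}\lambda_h(\delta)\,\pi(h;\delta).
\]
This is the probability of reaching $\top$ in the \emph{ideal process}, which draws the choice $c$ after $h$ with probability $\pi(h,c;\delta)/\pi(h;\delta)$ and then takes the chosen outer step, for at most $H$ steps.

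\paragraph{Step 1: from a strategy to a plan.}
Let $\sigma$ be a strategy that guarantees $\val-\varepsilon$. Consider the probability that the run produces the trace $h$ and that its next outer pair is $c$. It equals $\lambda_h(\delta)$ times a sum of products of probabilities given by $\sigma$ and of coordinates of $\delta|_h$. Define $\pi(h,c;\delta)$ as this sum, and give the remaining weight to $\mathsf{stop}$. That weight is non-negative, because the events for distinct $c$ are disjoint and imply that $h$ is produced.

Then $\pi$ is a plan, and $G(\pi,\delta)$ is the probability that $\sigma$ reaches $\top$ with at most $H$ outer steps. Thus $G(\pi,\delta)\ge\val-2\varepsilon$ for all $\delta\in E$.

\paragraph{Step 2: smoothing the plan.}
Let $\vartheta$ be uniformly distributed on the simplex $\Dist(\{1,\dots,m\})$. For $\eta\in(0,1)$ and $\delta\in E$, put
\[
\delta^\vartheta:=(1-\eta)\delta+\eta\sum_j\vartheta_j\delta_j .
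\]
This point is in $E$ by convexity. Let $\pi_0$ be the plan whose ideal process always chooses uniformly, and put
\[
\pi'(h,c;\delta):=(1-\eta)\,\Exp\big[\pi(h,c;\delta^\vartheta)\big]+\eta\,\pi_0(h,c).
\]
Restriction is linear, and so are the constraints on plans. Hence $\pi'$ is a plan. We have $|\lambda_h(\delta)-\lambda_h(\delta^\vartheta)|\le H\eta$. If $L$ is the number of traces, it follows that
\[
G(\pi',\delta)\ \ge\ \Exp[G(\pi,\delta^\vartheta)]-(HL+1)\eta .
\]
We take $\eta:=\varepsilon/(HL+1)$, so that $G(\pi',\delta)\ge\val-3\varepsilon$ on $E$.

We claim that $\pi'(h,c;\delta)$ is Lipschitz in $\delta|_h$, with a computable constant that does not depend on $\sigma$. Let $\delta,\tilde\delta\in E$. The vector $\delta|_h-\tilde\delta|_h$ is in the image of the rational linear map $s\mapsto\sum_js_j\,\delta_j|_h$, defined on $\{s\in\R^m\mid\sum_js_j=0\}$. Using a right inverse of this map, we find a preimage $s$ with
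\[
\sum_j|s_j|\ \le\ K\,\big\|\delta|_h-\tilde\delta|_h\big\|,
\]
where $K$ is computable. Put $s':=\frac{1-\eta}{\eta}s$. Then $\delta^\vartheta|_h=\tilde\delta^{\vartheta+s'}|_h$. The simplex and its translate by $s'$ intersect in a simplex scaled by the factor $1-\frac12\sum_j|s'_j|$, when this number is positive. So the distributions of $\vartheta$ and $\vartheta+s'$ are at total variation distance at most $m\sum_j|s'_j|$. The claim follows, with the constant $mK/\eta$.

Finally, $\pi'(h;\delta)\ge\eta\,\pi_0(h)>0$. Therefore the probabilities $\pi'(h,c;\delta)/\pi'(h;\delta)$ of the ideal process are also Lipschitz in $\delta|_h$, with a computable constant.

\paragraph{Step 3: implementing the plan.}
Consider the following strategy, which depends on an integer $N$. Each time the trace becomes some $h$ of length less than $H$, it proceeds in three phases.
\begin{enumerate}
\item If the current class has inner pairs, it plays inner actions uniformly at random for $N$ steps and estimates their transition probabilities. With the earlier estimates, this gives an estimate of $\delta|_h$.
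\item It picks $\hat\delta\in E$ whose restriction $\hat\delta|_h$ is closest to this estimate, and draws a choice $c$ with probability $\pi'(h,c;\hat\delta)/\pi'(h;\hat\delta)$.
\item If $c=(q,a)$, it plays inner actions uniformly at random until it reaches $q$, and then plays $a$. After $\mathsf{stop}$, it plays arbitrarily.
\end{enumerate}

Under uniform inner play, each inner pair of the class is played within any $n$ consecutive steps with probability at least $(p/|A|)^n$. The successive outcomes of a given pair are independent and identically distributed. By Hoeffding's inequality, given $\xi>0$, we can compute $N$ such that the following holds in every environment, with probability at least $1-\varepsilon$: all estimates are within $\xi$ of the truth, and every third phase lasts at most $N+1$ steps.

On this event, $\|\hat\delta|_h-\delta|_h\|\le2\xi$ at each draw. By Step 2, we can compute $\xi$ so small that each of the at most $H$ draws can be coupled with the corresponding draw of the ideal process, with failure probability at most $\varepsilon/H$. The outer transitions have the same distribution in both processes. So, in every environment, the strategy reaches $\top$ within $H(2N+1)$ steps with probability at least $G(\pi',\delta)-2\varepsilon\ge\val-5\varepsilon$.

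\paragraph{Conclusion.}
Let $\val'$ be the value for the objective of reaching $\top$ within $H(2N+1)$ steps. The horizon is computable, and we have shown that
\[
\val-5\varepsilon\ \le\ \val'\ \le\ \val .
\]
Over a finite horizon, a strategy is a finite vector of reals, and the probability of reaching $\top$ is a polynomial in this vector and in $\delta$. For rational $\alpha$, the statement $\val'\ge\alpha$ is therefore a first-order sentence over the reals, which is decidable~\cite{Tar51}. A binary search approximates $\val'$, and hence $\val$, to any precision.
\end{proof}

\end{document}
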